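\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\OS}{\overline{\mathrm{OS}}{}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rad}{rad}

\title[Annihilators and big divisors on Bergman fans]{Annihilators in Orlik--Solomon algebras and big divisors on Bergman fans}
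\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito and Y.~Wang conjectured that if a space $U$ of degree one classes in the real Orlik--Solomon algebra of a matroid annihilates a nonzero class of degree $p$, then $U^{p+1}=0$. We prove this for matroids representable over any field. The conjecture predicts a vanishing theorem of Kawamata--Viehweg type for Bergman fans, and we prove that vanishing in degrees zero and one for all matroids. More precisely, if $b\geq 0$ is a convex rational piecewise linear function whose class has nonzero cube, then the part of the Bergman fan where $b>0$ is connected, and its fundamental group has Kazhdan's property~(T). This gives the full vanishing theorem in rank four.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complement of a hyperplane arrangement in a complex projective space. By theorems of Brieskorn and Orlik--Solomon (\cite{Bri}, \cite{OS}), the ring $H^\bullet(X;\R)$ is an algebra of logarithmic forms that depends only on the matroid $M$ of the arrangement. It is the reduced Orlik--Solomon algebra $\OS^\bullet(M)$. Suppose that a space $U$ of logarithmic $1$-forms annihilates a nonzero logarithmic $p$-form $z$. At a general point of $X$, any independent members of $U$ have a product that divides $z$. Therefore
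\[
U^{p+1}=0.
\]

The algebra $\OS^\bullet(M)$, which we always take with real coefficients, is defined for every loopless matroid. Adiprasito and Y.~Wang proposed that this property does not require a variety.

\begin{conjecture}[{\cite[Conjecture 1.14]{Wan}}]\label{conj}
Let $M$ be a loopless matroid, let $U\subset \OS^1(M)$ be a subspace, and let $0\neq z\in \OS^p(M)$. If $Uz=0$, then $U^{p+1}=0$.
\end{conjecture}

The argument above applies in characteristic zero, as noted in \cite{Wan}. The conjecture also holds when $p=1$, by Libgober--Yuzvinsky \cite{LY}, and when $U$ is spanned by differences of the standard generators, by \cite[Theorem 1.13]{Wan}. Our first result covers all representable matroids.

\begin{theorem}\label{thm:rep}
Conjecture \ref{conj} holds for every matroid that is representable over a field, of any characteristic.
\end{theorem}

In positive characteristic, the elements of $\OS^\bullet(M)$ are not differential forms on the arrangement complement. Moreover, the statement with coefficients in $\mathbb F_2$ fails for the non-Fano matroid \cite[Example 1.15]{Wan}. Our proof uses the ordering of $\R$, through an identity between two sums of squares on the Bergman fan $\Sigma_M$.

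Conjecture \ref{conj} is closely tied to a topological problem. Let $M$ have rank $d+1$, so that $\dim\Sigma_M=d$. Let $b\geq 0$ be a convex rational piecewise linear function on the ambient space of $\Sigma_M$. It defines a nef class $[b]$ in the Chow ring of a subdivision of $\Sigma_M$ (see Section \ref{sec:fans}). Put
\[
\Sigma_M^{b>0}=|\Sigma_M|\cap\{b>0\}.
\]
The analogue of Kawamata--Viehweg vanishing is the assertion that
\begin{equation}\label{eq:KV}
[b]^d\neq 0\quad\Longrightarrow\quad \widetilde H_j(\Sigma_M^{b>0};\Q)=0\quad\text{for all } j\neq d-1.
\end{equation}
Statements of this kind go back to Hacking \cite{Hac} (see also \cite{Pay}). Generic half-spaces were studied by Adiprasito--Bj\"orner \cite{AB}, and by Hiatt--Simpson--B.~Wang--Wu \cite[Corollary 1.3]{HSWW}, who treat matroids representable over $\C$ by Artin vanishing in top weight. Y.~Wang proved \eqref{eq:KV} when $b$ is strictly convex, and when $M$ is representable \cite[Theorems 1.8 and 1.9]{Wan}. For general $M$ and $b$, it would follow from either of \cite[Conjectures 1.10 and 1.14]{Wan}. Our second result needs neither conjecture.

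\begin{theorem}\label{thm:T}
Let $M$ be any loopless matroid, and let $b$ be as above. If $[b]^3\neq 0$, then $\Sigma_M^{b>0}$ is connected, and its fundamental group has Kazhdan's property (T). In particular,
\[
\widetilde H_0(\Sigma_M^{b>0};\Q)=\widetilde H_1(\Sigma_M^{b>0};\Q)=0.
\]
\end{theorem}

\begin{corollary}\label{cor:rank4}
The implication \eqref{eq:KV} holds for every loopless matroid of rank four.
\end{corollary}

The proof of Theorem \ref{thm:T} starts with a Bochner identity, as in \cite{Wan} and in Garland's method (\cite{Gar}, \cite{Zuk}, \cite{BS}). If $b$ is not strictly convex, the identity only confines a harmonic cocycle to a part of the fan where $b$ is degenerate. On a complex variety one would conclude by analytic continuation. Our substitute is Proposition \ref{prop:spread}, which applies the identity a second time, to the solution of a Dirichlet problem, and spreads the degeneracy to all of $\Sigma_M^{b>0}$.

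We do not settle Conjecture \ref{conj} for non-representable matroids. For those matroids we also leave \eqref{eq:KV} open in the degrees $2\leq j\leq d-2$.

\subsection*{Outline of the paper}
Section \ref{sec:fans} collects the facts that we need about Bergman fans. Section \ref{sec:criterion} gives a criterion for a form to vanish. In Section \ref{sec:rep}, we verify the criterion by a dimension count and prove Theorem \ref{thm:rep}.

Section \ref{sec:spread} contains the Bochner identity and the spreading argument, from which we derive Theorem \ref{thm:T} in Section \ref{sec:T}. Section \ref{sec:questions} applies the same argument to Conjecture \ref{conj} in degree two and lists what remains open.

\section{Bergman fans and their subdivisions}\label{sec:fans}

Let $M$ be a loopless matroid of rank $d+1$ on a set $E$ with $n$ elements. For $F\subset E$, let $\be_F\in\R^E$ be its indicator vector. Set
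\[
N=\R^E/\R\be_E,\qquad N^\vee=\Big\{u\in \R^E : \sum_{e}u_e=0\Big\},\qquad \Lambda=N^\vee\cap \Z^E.
\]
The cones of the \emph{Bergman fan} $\Sigma_M$ in $N$ are generated by $\be_{F_1},\dots,\be_{F_k}$, where $F_1\subsetneq\dots\subsetneq F_k$ is a flag of nonempty proper flats.

The Orlik--Solomon algebra is the quotient of $\bigwedge^\bullet\R^E$ by the ideal generated by the Koszul boundaries of the circuits. Its subalgebra generated by $N^\vee$ is $\OS^\bullet(M)$. We say that a form \emph{vanishes on a cone} if its restriction to the span of the cone is zero.

\begin{theorem}[Zharkov \cite{Zha}]\label{thm:Zharkov}
The kernel of $\bigwedge^kN^\vee\to\OS^k(M)$ consists of the forms that vanish on every cone of $\Sigma_M$.
\end{theorem}

Piecewise linear functions are always continuous and positively homogeneous. Let $\Sigma$ be a simplicial subdivision of $\Sigma_M$, not necessarily rational, and choose a generator $v_\rho$ of each ray $\rho$. A maximal cone $\sigma\in\Sigma$ lies in a unique maximal cone of $\Sigma_M$, whose generators $\be_{F_1},\dots,\be_{F_d}$ form a basis of $\Span\sigma$. Using this basis, put
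\[
w_\sigma=|\det(v_\rho : \rho\subset\sigma)|^{-1}.
\]
A \emph{wall} is a cone of dimension $d-1$. If $\tau$ is a wall of $\sigma$, we write $v_{\sigma/\tau}$ for the generator of $\sigma$ outside $\tau$. Each wall $\tau\in\Sigma$ is of one of two types.

\begin{enumerate}
\item[(I)] The wall $\tau$ meets the interior of a maximal cone of $\Sigma_M$. Then it lies in two maximal cones $\sigma$ of $\Sigma$, and the two vectors $w_\sigma v_{\sigma/\tau}$ are opposite modulo $\Span\tau$.
\item[(II)] The wall $\tau$ lies in a wall of $\Sigma_M$. The flag of that wall, extended by $\emptyset$ and $E$, has one step $F\subset G$ where the rank increases by two. Let $G_1,\dots,G_m$ be the flats strictly between $F$ and $G$. Then $\tau$ lies in $m$ maximal cones $\sigma_1,\dots,\sigma_m$ of $\Sigma$, and there is $\lambda_\tau>0$ with $w_{\sigma_i}v_{\sigma_i/\tau}\equiv\lambda_\tau\be_{G_i}$ modulo $\Span\tau$ for all $i$.
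\end{enumerate}
In type (II), the sets $G_i\setminus F$ partition $G\setminus F$. So in both cases we have the balancing condition
\begin{equation}\label{eq:balance}
\sum_{\sigma\supset\tau}w_\sigma v_{\sigma/\tau}\in\Span\tau.
\end{equation}

Let $f$ be a function on $|\Sigma_M|$ that is linear on each cone of $\Sigma$. Its \emph{kink} along $\tau$ is
\[
\kappa_\tau(f)=\sum_{\sigma\supset\tau}w_\sigma\,(f-\ell)(v_{\sigma/\tau}),
\]
where $\ell\in N^\vee$ agrees with $f$ on $\tau$. By \eqref{eq:balance}, the kink does not depend on $\ell$, and it is unchanged when a linear function is added to $f$. In type (I), it is nonnegative if $f$ is convex on each cone of $\Sigma_M$. In type (II), for any $x$ in the relative interior of $\tau$,
\begin{equation}\label{eq:kinkII}
\kappa_\tau(f)=\lambda_\tau\Big(\sum_{i=1}^m\partial_{G_i\setminus F}f(x)-\partial_{G\setminus F}f(x)\Big),
\end{equation}
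where $\partial_I$ is the one-sided derivative in the direction $\be_I$.

From Section \ref{sec:spread} on, we use rational subdivisions. Given a convex rational piecewise linear function $b$ on $N$, choose a projective unimodular fan that refines the braid fan and on whose cones $b$ is linear. Let $\Sigma$ be its subfan with support $|\Sigma_M|$, and let the $v_\rho$ be primitive. Fix a function $a$ that is strictly convex on the projective fan and positive away from the origin.

Let $A^\bullet(\Sigma)$ be the real Chow ring, with generators $x_\rho$ and degree map $\deg$. A product of distinct generators is zero unless their rays span a cone $\sigma$, in which case we denote it by $x_\sigma$. We identify a function $f$ with its class $[f]=\sum_\rho f(v_\rho)x_\rho$. Thus $\deg(x_\tau f)=\kappa_\tau(f)$ for each wall $\tau$. Pullback to a finer subdivision is injective, so the condition $[b]^k\neq0$ does not depend on $\Sigma$.

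By \cite{AHK} and \cite[Theorem 1.6]{ADH}, the fan $\Sigma$ and all of its stars satisfy Poincar\'e duality and the Hodge--Riemann relations. We record the consequences that we use.

\begin{theorem}[\cite{AHK}, \cite{ADH}]\label{thm:Hodge}
Assume that $d\geq3$.
\begin{enumerate}
\item If $\sigma\in\Sigma$ has dimension $k$, and $f_1,\dots,f_{d-k}$ are convex functions on $N$ that are linear on the cones of $\Sigma$, then $\deg(x_\sigma f_1\cdots f_{d-k})\geq0$. Moreover, $\deg(x_\sigma a^{d-k})>0$.
\item The form $(x,x')\mapsto\deg(xx'a^{d-2})$ on $A^1(\Sigma)$ has exactly one positive eigenvalue.
\item For each ray $\rho$, the possibly degenerate form $(x,x')\mapsto\deg(x_\rho xx'a^{d-3})$ on $A^1(\Sigma)$ has exactly one positive eigenvalue.
\end{enumerate}
\end{theorem}

By strict convexity, $a^{d-3}$ is a linear combination of all the $x_\sigma$ with $\dim\sigma=d-3$, with positive coefficients. Hence Poincar\'e duality and (1) give
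\begin{equation}\label{eq:cube}
[b]^3\neq0\iff\deg(b^3a^{d-3})>0.
\end{equation}

\section{A vanishing criterion for forms}\label{sec:criterion}

In this section, $\Sigma$ is an arbitrary simplicial subdivision of $\Sigma_M$, and $z\in\bigwedge^{d-1}N^\vee$. For each cone $\tau$, let $v_\tau$ be the list of its generators in some order. If $f$ is linear on each cone of $\Sigma$, let $f_\sigma\in N^\vee$ be a linear function that agrees with $f$ on $\sigma$.

\begin{lemma}\label{lem:wall}
For every such $f$ and every wall $\tau$,
\[
\kappa_\tau(f)\,z(v_\tau)=\sum_{\sigma\supset\tau}w_\sigma\,(f_\sigma\wedge z)(v_{\sigma/\tau},v_\tau).
\]
\end{lemma}
\begin{proof}
Let $\ell\in N^\vee$ agree with $f$ on $\tau$. Since $f_\sigma-\ell$ vanishes on $\tau$,
\[
\big((f_\sigma-\ell)\wedge z\big)(v_{\sigma/\tau},v_\tau)=(f-\ell)(v_{\sigma/\tau})\,z(v_\tau).
\]
Multiply by $w_\sigma$ and sum over $\sigma$. The terms involving $\ell\wedge z$ add up to zero by \eqref{eq:balance}.
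\end{proof}

The identity in the next proof is a form, in degree $d-1$, of the Bochner argument of \cite{Wan}. In this degree it needs no Hodge theory.

\begin{proposition}\label{prop:criterion}
Let $g$ be linear on each cone of $\Sigma$ and positive on $|\Sigma_M|\setminus\{0\}$. Suppose that $\kappa_\tau(g)\leq0$ for every wall $\tau$ with $z(v_\tau)\neq0$. Then $z$ vanishes on every cone of $\Sigma_M$.
\end{proposition}
\begin{proof}
For each cone $\tau$, put $\Pi_\tau=\prod_{\rho\subset\tau}g(v_\rho)>0$. We claim that
\begin{equation}\label{eq:squares}
\sum_{\dim\tau=d-1}\frac{\kappa_\tau(g)\,z(v_\tau)^2}{\Pi_\tau}
=\sum_{\dim\sigma=d}\frac{w_\sigma\,\big((g_\sigma\wedge z)(v_\sigma)\big)^2}{\Pi_\sigma}.
\end{equation}
Apply Lemma \ref{lem:wall} to the left side, and collect the terms that belong to one maximal cone $\sigma$. Write $v_\sigma=(v_1,\dots,v_d)$, and let $\tau_i$ be the wall of $\sigma$ that omits $v_i$. The terms do not depend on the ordering of $v_{\tau_i}$, and $1/\Pi_{\tau_i}=g(v_i)/\Pi_\sigma$. So their sum is
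\[
\frac{w_\sigma\,(g_\sigma\wedge z)(v_\sigma)}{\Pi_\sigma}\sum_{i=1}^d(-1)^{i-1}g(v_i)\,z(v_1,\dots,\widehat{v_i},\dots,v_d).
\]
The last sum equals $(g_\sigma\wedge z)(v_\sigma)$, which proves \eqref{eq:squares}.

The left side of \eqref{eq:squares} is nonpositive. Hence $g_\sigma\wedge z$ vanishes on $\sigma$ for every maximal cone $\sigma$. If $\ell\in N^\vee$ is small, then $g+\ell$ satisfies the same hypotheses as $g$. Subtracting, we find that $\ell\wedge z$ vanishes on $\sigma$ for all $\ell\in N^\vee$. As $z$ has degree $d-1$ and $\sigma$ has dimension $d$, it follows that $z$ vanishes on $\sigma$.
\end{proof}

\section{Annihilators for representable matroids}\label{sec:rep}

Suppose that $d\geq1$, and that $M$ is represented by vectors $(l_e)_{e\in E}$ spanning a vector space $L$ over an infinite field. For a flat $F$, let $L_F$ be the span of the $l_e$ with $e\in F$. Let $S=\Sym L$, and let $\cO$ be the degree zero part of $S[l_e^{-1}:e\in E]$. This is the coordinate ring of the arrangement complement.

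Let $x\in\R^E$ be a vector whose image in $N$ lies in the cone of a complete flag
\[
\emptyset=F_0\subset F_1\subset\dots\subset F_{d+1}=E.
\]
Choose a basis $t_1,\dots,t_{d+1}$ of $L$ such that $t_1,\dots,t_i$ span $L_{F_i}$. Give $t_i$ the weight $x_e$, where $e\in F_i\setminus F_{i-1}$. These weights are weakly decreasing in $i$. For $0\neq P\in S$, let $\nu_x(P)$ be the smallest weight of a monomial of $P$.

The function $\nu_x$ is a valuation, and we extend it to the fraction field of $S$. It depends only on the filtration of $L$ by the subspaces $\Span\{l_e:x_e\geq s\}$, and not on the flag or the basis. We have
\begin{equation}\label{eq:val}
\nu_x(l_e)=x_e\qquad\text{and}\qquad \nu_x(h)=\min_ex_e,
\end{equation}
where $h\in L$ is any vector that lies in no $L_F$ with $F\neq E$. For $0\neq\Phi\in\cO$, the function
\[
\nu_\Phi(x)=\nu_x(\Phi)
\]
is invariant under translation by $\be_E$. It descends to a piecewise linear function on $|\Sigma_M|$. The following slope inequality is standard, and we include the proof.

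\begin{lemma}\label{lem:slope}
Let $\Sigma$ be a simplicial subdivision of $\Sigma_M$ on whose cones $\nu_\Phi$ is linear. Then $\kappa_\tau(\nu_\Phi)\leq0$ for every wall $\tau$ of $\Sigma$.
\end{lemma}
\begin{proof}
Write $\Phi=P/\prod_el_e^k$ with $P\in S$ homogeneous. Then $\nu_\Phi(x)$ differs from $\nu_x(P)$ by a linear function of $x$. On each cone of $\Sigma_M$, it is a minimum of linear functions, so it is concave. This settles the walls of type (I).

Let $\tau$ have type (II). Choose $x\in\R^E$ over the relative interior of $\tau$, so that the $d$ distinct values of its coordinates are linearly independent over $\Q$. Two of the basis vectors, say $t_j$ and $t_{j+1}$, have equal weight, and they give a basis of $L_G/L_F$. By the choice of $x$, the terms of $P$ of smallest weight form a product
\[
(\text{a monomial in the other variables})\cdot Q(t_j,t_{j+1}),
\]
where $Q$ is a nonzero binary form. As an element of $\Sym(L_G/L_F)$, the form $Q$ is independent of the basis up to a scalar.

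The derivative of $\nu_x(P)$ in the direction $\be_{G\setminus F}$ is $\deg Q$. To compute the derivative in the direction $\be_{G_i\setminus F}$, choose $t_j\in L_{G_i}$. The derivative is then the largest power of $t_j$ that divides $Q$. The lines $L_{G_i}/L_F$ are distinct, so these $m$ exponents add up to at most $\deg Q$. Now apply \eqref{eq:kinkII}.
\end{proof}

The next proposition is a version of Kodaira's lemma. For rational $U$, it is closely related to the weak Kodaira decomposition of \cite[Theorem 1.9]{Wan}. We need it for all real subspaces.

\begin{proposition}\label{prop:count}
Let $U\subset N^\vee$ be a subspace that restricts onto the dual of $\Span\sigma_0$, for some maximal cone $\sigma_0$ of $\Sigma_M$. Then there is $0\neq\Phi\in\cO$ such that $\nu_\Phi(x)>0$ for every nonzero $x\in|\Sigma_M|\cap U^\perp$.
\end{proposition}
\begin{proof}
Let $F_1\subset\dots\subset F_d$ be the flag of $\sigma_0$, and define
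\[
\pi:N^\vee\to\R^d,\qquad \pi(u)=\big(u(\be_{F_1}),\dots,u(\be_{F_d})\big).
\]
Then $\pi(\Lambda)=\Z^d$, and $\pi$ has a linear section $s:\R^d\to U$. The group $\Lambda\cap\ker\pi$ is a lattice of full rank in $\ker\pi$. Hence there is a constant $C_1$ such that, for each $j\in\Z^d$, we can choose $m_j\in\Lambda$ with
\[
\pi(m_j)=j\qquad\text{and}\qquad\|m_j-s(j)\|_\infty\leq C_1.
\]

Let $R$ be a positive integer, and consider the $R^d$ functions
\[
l^{m_j}=\prod_el_e^{(m_j)_e}\in\cO,\qquad j\in\{1,\dots,R\}^d.
\]
For general $x\in\sigma_0$, their valuations $\nu_x(l^{m_j})=m_j(x)$ are distinct. So they are linearly independent. There is an integer $C_2$, independent of $R$, with $\|m_j\|_\infty\leq C_2R$ for all these $j$. Thus each element of their span can be written as
\[
\Phi_0=P\Big/\prod_el_e^{C_2R},\qquad P\in S_D,\quad D=nC_2R.
\]

Since the field is infinite, we can choose $h$ as in \eqref{eq:val}. Fix an integer $k>C_1$. The ring $S/(h)$ is a polynomial ring in $d$ variables, so
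\[
\dim\big(S/(h^{nk})\big)_D\leq nk\binom{D+d-1}{d-1}=O(R^{d-1}).
\]
For large $R$, we can therefore choose $\Phi_0\neq0$ in the span so that $h^{nk}$ divides $P$. Set
\[
\Phi=\Phi_0\cdot h^{-nk}\prod_el_e^k\in\cO.
\]

Let $x$ represent a nonzero point of $|\Sigma_M|\cap U^\perp$, normalized by $\min_ex_e=0$. Since $s(j)\in U$ vanishes at $x$,
\[
\nu_x(\Phi_0)\geq\min_jm_j(x)=\min_j\big(m_j-s(j)\big)(x)\geq-C_1\sum_ex_e.
\]
By \eqref{eq:val}, we obtain $\nu_x(\Phi)\geq(k-C_1)\sum_ex_e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Suppose that $Uz=0$ and $U^{p+1}\neq0$. We show that $z=0$. Since $U^{p+1}\neq0$, the rank of $M$ is at least $p+2$. In degrees at most $p+1$, the Orlik--Solomon algebra depends only on the dependent sets with at most $p+2$ elements. So we may replace $M$ by its truncation to rank $p+2$, which is representable over an infinite field. Now $p=d-1$.

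Replace $U$ by its preimage in $N^\vee$, and lift $z$ to $\bigwedge^{d-1}N^\vee$. By Theorem \ref{thm:Zharkov}, the space $U$ satisfies the hypothesis of Proposition \ref{prop:count}. Let $\Phi$ be the resulting function. Choose a basis $(u_i)$ of $U$, and put $b=\max_i|u_i|$. The zero set of $b$ is $U^\perp$. By compactness of the unit sphere, the function
\[
g=Cb+\nu_\Phi
\]
is positive on $|\Sigma_M|\setminus\{0\}$ when $C$ is large.

Choose a simplicial subdivision $\Sigma$ of $\Sigma_M$ on whose cones $b$ and $\nu_\Phi$ are linear. For each maximal cone $\sigma$, we may take $b_\sigma=\pm u_i$ for some $i$. Since $Uz=0$, the form $b_\sigma\wedge z$ vanishes on $\sigma$. Lemma \ref{lem:wall} then gives
\begin{equation}\label{eq:flat}
\kappa_\tau(b)\,z(v_\tau)=0\quad\text{for every wall }\tau.
\end{equation}
If $z(v_\tau)\neq0$, it follows from Lemma \ref{lem:slope} that $\kappa_\tau(g)=\kappa_\tau(\nu_\Phi)\leq0$. By Proposition \ref{prop:criterion} and Theorem \ref{thm:Zharkov}, the class of $z$ in $\OS^{d-1}(M)$ is zero.
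\end{proof}

\section{The spreading of degeneracy}\label{sec:spread}

From now on, $M$ is an arbitrary loopless matroid. Let $b\geq0$ be a convex rational piecewise linear function with $[b]^3\neq0$. In particular, $d\geq3$. Choose $\Sigma$ and $a$ as in Section \ref{sec:fans}.

Let $V$ be the set of rays of $\Sigma$ on which $b$ is positive. Let $\Delta$ be the simplicial complex whose faces are the subsets of $V$ that span a cone, and write $\rho\sim\rho'$ when $\{\rho,\rho'\}$ is an edge of $\Delta$. For $\rho\in V$ and $x,x',x''\in A^1(\Sigma)$, put
\[
y_\rho=b(v_\rho)x_\rho,\qquad\langle x,x',x''\rangle=\deg(xx'x''a^{d-3}),\qquad q_\rho(x,x')=\langle y_\rho,x,x'\rangle.
\]
Then $b=\sum_{\rho\in V}y_\rho$. By \eqref{eq:cube},
\begin{equation}\label{eq:big}
\sum_{\rho\in V}q_\rho(b,b)=\langle b,b,b\rangle>0.
\end{equation}

Let $q$ be one of the forms $q_\rho$, or the form $\langle a,\cdot,\cdot\rangle$. We call a class $\gamma$ \emph{$q$-positive} if $q(\gamma,\gamma)\geq0$ and $q(\gamma,a)>0$. For example, $a$ is $q$-positive. By Theorem \ref{thm:Hodge}, the form $q$ has Lorentzian signature modulo its radical $\rad q$. This has the following familiar consequence.

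\begin{lemma}\label{lem:Lorentz}
Let $\gamma$ be $q$-positive, and suppose that $q(x,\gamma)=0$. Then $q(x,x)\leq0$. If equality holds, then $x-\lambda\gamma\in\rad q$ for some $\lambda\in\R$, and $\lambda=0$ if $q(\gamma,\gamma)>0$.
\end{lemma}

Set
\[
V_0=\{\rho\in V: b\in\rad q_\rho\}.
\]
For every $\rho\in V$, we have $q_\rho(b,b)\geq0$ and $q_\rho(b,a)\geq0$. By Lemma \ref{lem:Lorentz} with $\gamma=a$, the class $b$ is $q_\rho$-positive whenever $\rho\notin V_0$.

\begin{lemma}\label{lem:connected}
The complex $\Delta$ is nonempty and connected.
\end{lemma}
\begin{proof}
Let $q=\langle a,\cdot,\cdot\rangle$. By \eqref{eq:big}, we have $V\neq V_0$, and hence $q(b,b)=\sum_\rho q_\rho(b,a)>0$. Suppose that $V$ splits into two nonempty sets with no edge between them, and let $b=b'+b''$ be the corresponding decomposition. Then $b'b''=0$, so
\[
q(b',b')=q(b',b)\geq0,\qquad q(b'',b'')=q(b'',b)\geq0.
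\]
One of these numbers is positive, say the first. Both $q(b',a)$ and $q(b'',a)$ are positive. On the other hand, Lemma \ref{lem:Lorentz} with $\gamma=b'$ gives $b''\in\rad q$, a contradiction.
\end{proof}

Let $\cH$ be a local system of real Hilbert spaces on $\Delta$, with isometric monodromy. A $1$-cochain $c$ assigns a vector $c(\rho,\rho')\in\cH_\rho$ to each ordered edge, and changes sign, after parallel transport, when the edge is reversed. Let $\Xi_\rho$ be an orthonormal basis of the finite-dimensional space spanned by the vectors $c(\rho,\rho')$ with $\rho'\sim\rho$. For $\xi\in\Xi_\rho$, define
\[
c_\rho^\xi=\sum_{\rho'\sim\rho}\big(c(\rho,\rho'),\xi\big)\,y_{\rho'}\in A^1(\Sigma).
\]
The next lemma is the degree one case of the Bochner argument of \cite{Wan}, with coefficients in $\cH$.

\begin{lemma}\label{lem:Bochner}
If $c$ is a cocycle, then
\[
\sum_{\rho\in V}\sum_{\xi\in\Xi_\rho}q_\rho(c_\rho^\xi,c_\rho^\xi)=\sum_{\text{edges }\{\rho,\rho'\}}\|c(\rho,\rho')\|^2\,\langle y_\rho,y_{\rho'},b\rangle,
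\]
and every term on the right is nonnegative.
\end{lemma}
\begin{proof}
Put $c(\rho,\rho)=0$, and abbreviate $c_{ij}=c(\rho_i,\rho_j)$. The left side is
\[
\sum_{(\rho_0,\rho_1,\rho_2)}(c_{01},c_{02})\,\langle y_{\rho_0},y_{\rho_1},y_{\rho_2}\rangle,
\]
summed over the ordered triples, with repetitions allowed, that lie in a face of $\Delta$. Over such a face, $\cH$ is trivial and $c_{01}+c_{12}=c_{02}$. Therefore
\[
(c_{01},c_{02})+(c_{12},c_{10})+(c_{20},c_{21})=\tfrac12\big(\|c_{01}\|^2+\|c_{12}\|^2+\|c_{20}\|^2\big).
\]
Since $\langle\cdot,\cdot,\cdot\rangle$ is symmetric, we may replace $(c_{01},c_{02})$ by $\frac12\|c_{01}\|^2$ in the sum. Summing over $\rho_2$ gives the identity. The last assertion is Theorem \ref{thm:Hodge}(1).
\end{proof}

\begin{definition}\label{defn:closed}
A subset $P\subset V$ is \emph{closed} if, for every $\rho\in P$, there is a $q_\rho$-positive class $\gamma_\rho$ such that
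\[
q_\rho(\gamma_\rho,b)=0\qquad\text{and}\qquad q_\rho(\gamma_\rho,y_{\rho'})=0\quad\text{for all }\rho'\in V\setminus P.
\]
\end{definition}

On a threefold, $\gamma_\rho$ would be the class of a curve that moves in the divisor indexed by $\rho$, has $b$-degree zero, and misses the divisors indexed by $V\setminus P$.

\begin{proposition}\label{prop:spread}
The only closed subset of $V$ is the empty set.
\end{proposition}
\begin{proof}
Let $P$ be nonempty and closed. We will construct a closed set $P'$ that contains $P$ and all of its neighbors. By Lemma \ref{lem:connected}, repeating the construction shows that $V$ is closed. Lemma \ref{lem:Lorentz} then gives $q_\rho(b,b)\leq0$ for all $\rho\in V$, which contradicts \eqref{eq:big}.

Put $W=V\setminus(P\cup V_0)$. We first observe that
\begin{equation}\label{eq:orth}
\langle y_\rho,y_{\rho'},b\rangle=0\qquad\text{for }\rho\in W\text{ and }\rho'\in P\cup V_0.
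\end{equation}
For $\rho'\in V_0$, this is the definition of $V_0$. For $\rho'\in P$, we have $q_{\rho'}(b,\gamma_{\rho'})=0$ and $q_{\rho'}(b,b)\geq0$. By Lemma \ref{lem:Lorentz}, the class $b$ is a multiple of $\gamma_{\rho'}$ modulo $\rad q_{\rho'}$. Hence $q_{\rho'}(b,y_\rho)=0$.

The numbers $\langle y_\rho,y_{\rho'},a\rangle$ are positive weights on the edges of the connected complex $\Delta$. Solving the Dirichlet problem for these weights, we obtain a function $f:V\to[0,1]$ with $f=1$ on $P$, with $f=0$ on $W$, and with
\begin{equation}\label{eq:Dirichlet}
\sum_{\rho'\sim\rho}\langle y_\rho,y_{\rho'},a\rangle\big(f(\rho')-f(\rho)\big)=0\qquad\text{for }\rho\in V_0\setminus P.
\end{equation}
For $\rho\in V$, let
\[
c_\rho=\sum_{\rho'\sim\rho}\big(f(\rho')-f(\rho)\big)\,y_{\rho'}.
\]
In each of the following cases, $c_\rho$ is $q_\rho$-orthogonal to a $q_\rho$-positive class.
\begin{itemize}
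\item If $\rho\in P$, then $c_\rho$ involves only classes $y_{\rho'}$ with $\rho'\notin P$. So it is orthogonal to $\gamma_\rho$.
\item If $\rho\in V_0\setminus P$, then $c_\rho$ is orthogonal to $a$, by \eqref{eq:Dirichlet}.
\item If $\rho\in W$, then $c_\rho$ involves only classes $y_{\rho'}$ with $\rho'\in P\cup V_0$. So it is orthogonal to $b$, by \eqref{eq:orth}.
\end{itemize}
Thus $q_\rho(c_\rho,c_\rho)\leq0$ for every $\rho$. By Lemma \ref{lem:Bochner}, applied to the coboundary of $f$, the sum of these numbers is nonnegative. Therefore
\begin{equation}\label{eq:isotropic}
q_\rho(c_\rho,c_\rho)=0\qquad\text{for all }\rho\in V.
\end{equation}

Let $P^+=\{f>0\}$, and let $P'$ be the union of $P^+$ and its neighbors. Then
\begin{equation}\label{eq:far}
y_{\rho'}y_{\rho''}=0\qquad\text{for }\rho'\in P^+\text{ and }\rho''\in V\setminus P'.
\end{equation}
We check that $P'$ is closed. For $\rho\in P$, we keep the class $\gamma_\rho$. If $\rho\in P^+\setminus P$, then $\rho\in V_0$, and the class $a$ has the required properties by \eqref{eq:far}.

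Finally, let $\rho\in P'\setminus P^+$. Then $f(\rho)=0$, while $f$ is positive at some neighbor of $\rho$. So \eqref{eq:Dirichlet} fails at $\rho$, and hence $\rho\in W$. The class $c_\rho$ is a nonempty combination, with positive coefficients, of the $y_{\rho'}$ with $\rho'\sim\rho$ and $\rho'\in P^+$. Thus $q_\rho(c_\rho,a)>0$, and $c_\rho$ is $q_\rho$-positive by \eqref{eq:isotropic}. It is orthogonal to $b$, as shown above. By \eqref{eq:far}, it is also orthogonal to $y_{\rho''}$ for every $\rho''\in V\setminus P'$. So we may take $\gamma_\rho=c_\rho$.
\end{proof}

\section{Harmonic cocycles and property (T)}\label{sec:T}

We keep the notation of Section \ref{sec:spread}. Equip the $1$-cochains with values in $\cH$ with the Hilbert norm given by the edge weights $\langle y_\rho,y_{\rho'},a\rangle$. A cocycle $c$ is \emph{harmonic} if it is orthogonal to all coboundaries. Equivalently,
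\begin{equation}\label{eq:harmonic}
\sum_{\rho'\sim\rho}\langle y_\rho,y_{\rho'},a\rangle\,c(\rho,\rho')=0\qquad\text{for all }\rho\in V.
\end{equation}

\begin{proposition}\label{prop:harmonic}
Every harmonic $1$-cocycle on $\Delta$ with values in $\cH$ is zero.
\end{proposition}
\begin{proof}
Let $c$ be harmonic. By \eqref{eq:harmonic}, we have $q_\rho(c_\rho^\xi,a)=0$ for all $\rho$ and $\xi$. So every term on the left side of Lemma \ref{lem:Bochner} is nonpositive, and all terms on both sides must vanish. With Lemma \ref{lem:Lorentz}, this gives
\begin{equation}\label{eq:equality}
c_\rho^\xi\in\rad q_\rho,\qquad\text{and}\qquad\langle y_\rho,y_{\rho'},b\rangle=0\ \text{ whenever }c(\rho,\rho')\neq0.
\end{equation}

Let $P$ be the set of endpoints of the edges on which $c$ is nonzero. By Proposition \ref{prop:spread}, it suffices to show that $P$ is closed. Given $\rho\in P$, choose $\xi\in\Xi_\rho$. Separate the positive and negative coefficients of $c_\rho^\xi$ to write
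\[
c_\rho^\xi=\gamma^+-\gamma^-.
\]
Some coefficient is nonzero, so $q_\rho(\gamma^++\gamma^-,a)>0$. Since $\gamma^+$ and $\gamma^-$ agree modulo $\rad q_\rho$, we get $q_\rho(\gamma^+,a)>0$. They involve disjoint sets of neighbors of $\rho$, so Theorem \ref{thm:Hodge}(1) gives
\[
q_\rho(\gamma^+,\gamma^+)=q_\rho(\gamma^+,\gamma^-)\geq0.
\]
Thus $\gamma^+$ is $q_\rho$-positive. Moreover, $q_\rho(\gamma^+,b)=0$ by \eqref{eq:equality}.

Now let $\rho''\in V\setminus P$, and suppose that $y_{\rho'}$ occurs in $\gamma^+$. Then $c(\rho,\rho')\neq0$, so the three rays $\rho,\rho',\rho''$ are distinct. They do not form a triangle of $\Delta$, because the cocycle $c$ would be nonzero on exactly one of its edges. Hence $y_\rho y_{\rho'}y_{\rho''}=0$, and $q_\rho(\gamma^+,y_{\rho''})=0$. So we may take $\gamma_\rho=\gamma^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
The zero set of $b$ in $|\Sigma|$ is the union of the cones with no ray in $V$. Shrinking the coordinates along the rays outside $V$ shows that $\Sigma_M^{b>0}$ is homotopy equivalent to $\Delta$. It is connected by Lemma \ref{lem:connected}.

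Let $\Gamma=\pi_1(\Delta)$, which is finitely generated. Shalom \cite{Sha} proved that a finitely generated group without property (T) has a unitary representation $H$ for which the coboundaries are not dense in $Z^1(\Gamma,H)$. Regard any unitary representation $H$ of $\Gamma$ as a real Hilbert space, and let $\cH$ be the associated local system. By Proposition \ref{prop:harmonic}, the coboundaries are dense in $Z^1(\Delta;\cH)$. Summation along based loops is a continuous surjection
\[
Z^1(\Delta;\cH)\to Z^1(\Gamma,H)
\]
that takes coboundaries to coboundaries. So the coboundaries are dense in $Z^1(\Gamma,H)$, and $\Gamma$ has property (T). In particular, its abelianization is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank4}]
Here $d=3$, so $\dim\Delta\leq2$. The reduced homology in degrees below two vanishes by Theorem \ref{thm:T}.
\end{proof}

\begin{example}
The exponent in Theorem \ref{thm:T} cannot be lowered. Let $M$ be a Boolean matroid of rank at least three, so that $|\Sigma_M|=N$. Let $b=\max(|u_1|,|u_2|)$ for independent $u_1,u_2\in\Lambda$. Then $[b]^2\neq0$, but $\Sigma_M^{b>0}$ is homotopy equivalent to a circle.
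\end{example}

\section{Further discussion and questions}\label{sec:questions}

\subsection*{Annihilators in degree two}
By truncation, the case $p=2$ of Conjecture \ref{conj} is a statement about matroids of rank four. For rational $U$, Proposition \ref{prop:spread} proves it unless $U$ vanishes on an entire maximal cone.

\begin{proposition}\label{prop:degree2}
Let $M$ be a loopless matroid of rank four. Let $U\subset N^\vee$ be a rational subspace, and let $z\in\bigwedge^2N^\vee$. If $Uz=0$ and $U^3\neq0$ in $\OS^\bullet(M)$, then $z$ vanishes on every maximal cone of $\Sigma_M$ that is not contained in $U^\perp$.
\end{proposition}
\begin{proof}
Choose a basis $(u_i)$ of $U$ in $\Lambda$ such that $u_1,u_2,u_3$ are independent on some maximal cone. Put $b=\max_i|u_i|$, and choose $\Sigma$ so that each $|u_i|$ is also linear on its cones. By the projection formula, $\deg(|u_1|\,|u_2|\,|u_3|)$ is a positive multiple of the weight of the pushforward of $\Sigma_M$ under $(u_1,u_2,u_3):N\to\R^3$. This weight is positive. Since $b\geq|u_i|$, Theorem \ref{thm:Hodge}(1) gives $\deg(b^3)>0$.

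Let $P$ be the set of $\rho\in V$ such that $z(v_\rho,v_{\rho'})\neq0$ for some ray $\rho'$ of $\Sigma$ adjacent to $\rho$. Here $\rho'$ need not belong to $V$. If a maximal cone $\sigma$ has rays $\rho,\rho',\rho''$ with $\rho''\in V\setminus P$, then
\[
0=(b_\sigma\wedge z)(v_{\rho''},v_\rho,v_{\rho'})=b(v_{\rho''})\,z(v_\rho,v_{\rho'}).
\]
So $z$ vanishes on every maximal cone of $\Sigma$ with a ray in $V\setminus P$. It remains to show that $P$ is closed, and hence empty.

For $\rho\in P$, the function $z(v_\rho,\cdot)$ is linear. Therefore the sum of $z(v_\rho,v_{\rho'})x_{\rho'}$ over the rays $\rho'$ adjacent to $\rho$ lies in $\rad q_\rho$. Let $\gamma_\rho$ be the sum of the terms with positive coefficients. As in the proof of Proposition \ref{prop:harmonic}, the class $\gamma_\rho$ is $q_\rho$-positive. It is orthogonal to $b$ by \eqref{eq:flat}, whose proof did not use representability. It is orthogonal to $y_{\rho''}$ for $\rho''\in V\setminus P$ by the previous paragraph.
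\end{proof}

\begin{question}
In Proposition \ref{prop:degree2}, must $z$ also vanish on the maximal cones contained in $U^\perp$?
\end{question}

On those cones $b$ is zero, so Lemma \ref{lem:Bochner} says nothing about them. For representable matroids, the function $\nu_\Phi$ of Proposition \ref{prop:count} supplies the missing positivity.

\subsection*{Higher homology}
The proof of Proposition \ref{prop:spread} uses the maximum principle for functions on a graph. We do not know a replacement for cochains of higher degree. The first remaining case of \eqref{eq:KV} is the following.

\begin{question}
Let $M$ be a non-representable matroid of rank five, and suppose that $[b]^4\neq0$. Is $H_2(\Sigma_M^{b>0};\Q)$ zero?
\end{question}

\end{document}
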